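\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{bigthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\vq}{\widehat{\mathsf{e}}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\tmix}[1]{t_{\mathrm{mix}(#1)}}
\newcommand{\TV}[1]{\|#1\|_{\mathrm{TV}}}

\begin{document}

\title{A short proof of cutoff for the mean-field Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

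\begin{abstract}
Cuff, Ding, Louidor, Lubetzky, Peres and Sly proved that below the spinodal
point $\beta_s(q)$, Glauber dynamics for the Curie--Weiss Potts model has cutoff
at time $[2(1-2\beta/q)]^{-1}n\log n$ with a window of order $n$. We give a
short, self-contained proof. Their five-stage coupling is replaced by a one-step
inequality for the discrete gradient, which follows from Cauchy--Schwarz and
drives both the upper and the lower bound. With a few drift computations we also
recover their results on the critical window, including the $n^{4/3}$ law, on
essential mixing, and on exponentially slow mixing above $\beta_s(q)$.
\end{abstract}

\maketitle

\section{Introduction and Results}

Fix an integer $q\ge3$, and let $V=\{1,\dots,n\}$ and
$\Sigma_n=\{1,\dots,q\}^V$. The Curie--Weiss Potts measure at inverse temperature
$\beta\ge0$ is
\[
\mu_n(\sigma)\propto
\exp\Big\{\frac\beta n\sum_{u,v\in V}1_{\sigma(u)=\sigma(v)}\Big\},
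\qquad\sigma\in\Sigma_n .
\]
A step of the Glauber dynamics $(\sigma_t)_{t\ge0}$ resamples the color of a
uniformly chosen vertex from its conditional law given the other colors. Writing
$P$ for the transition kernel, we set
\[
d_t^\sigma=\TV{P^t(\sigma,\cdot)-\mu_n},\qquad
d_t=\max_\sigma d_t^\sigma,\qquad
\tmix\epsilon=\min\{t:d_t\le\epsilon\}.
\]
There is \emph{cutoff} if $\tmix\epsilon/\tmix{1/4}\to1$ as $n\to\infty$ for
each $\epsilon\in(0,1)$. The relevant thresholds are the static critical point
$\beta_c=\frac{(q-1)\log(q-1)}{q-2}$ and the spinodal point
\begin{equation}\label{eq:betas}
\beta_s=\sup\{\beta\ge0: D_\beta\text{ has no zero in }(1/q,1)\},
\end{equation}
where
\[
D_\beta(x)=G_\beta(x)-x,\qquad
G_\beta(x)=\Big(1+(q-1)e^{-2\beta\frac{qx-1}{q-1}}\Big)^{-1}.
\]

\subsection{Results}
The four theorems below are due to Cuff, Ding, Louidor, Lubetzky, Peres and
Sly~\cite{CDLLPS} and carry the same numbers there. Our contribution is the
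proofs, and chiefly that of the first. For $\beta<q/2$ put
\[
t_n=\frac{n\log n}{2(1-2\beta/q)} .
\]

\begin{bigthm}\label{thm:sub}
If $\beta<\beta_s$, then $\tmix\epsilon=t_n+O_\epsilon(n)$ for every
$\epsilon\in(0,1)$. Thus there is cutoff at $t_n$ with a window of order $n$.
\end{bigthm}

When $\beta$ tends to $\beta_s$, the chain is delayed near a point where its
drift almost vanishes.

\begin{bigthm}\label{thm:crit}
Let $\beta=\beta_s-\xi$, where $\xi=\xi(n)\to0$, and let $\epsilon\in(0,1)$.
\begin{enumerate}
\item If $n^{2/3}\xi\to\infty$, there is cutoff, and for a constant
$\alpha_2=\alpha_2(q)>0$,
\[
\tmix\epsilon=t_n+\alpha_2\,n/\sqrt\xi+O_\epsilon\Big(n+\sqrt{n/\xi^{5/2}}\Big).
\]
\item If $|\xi|=O(n^{-2/3})$, then $\tmix\epsilon=\Theta_\epsilon(n^{4/3})$ and
there is no cutoff.
\end{enumerate}
\end{bigthm}

Beyond $\beta_s$ the delay is exponential.

\begin{bigthm}\label{thm:super}
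If $\beta>\beta_s$ and $0<\epsilon<1-1/q$, there are $C_1,C_2>0$ with
$\tmix\epsilon\ge C_1e^{C_2n}$ for all $n$. If moreover $\beta<q/2$ and
$\beta\ne\beta_c$, such a bound holds for every $\epsilon\in(0,1)$ and all large
$n$.
\end{bigthm}

In~\cite{CDLLPS} this theorem is stated for every $\epsilon\in(0,1)$, and the
proof is carried out for $\epsilon=1/4$. We make no claim for $\epsilon\ge1-1/q$
when $\beta=\beta_c$ or $\beta\ge q/2$. We expect some restriction to be needed:
at low temperature the chain should equilibrate quickly within one of the $q$
ordered phases, bringing $d_t$ down to about $1-1/q$.
Theorems~\ref{thm:sub}, \ref{thm:crit} and~\ref{thm:ess} are proved at their full
original strength.

For the last result, $\tmix\epsilon^{B}$ denotes the mixing time when the initial
state is restricted to $B\subseteq\Sigma_n$.

\begin{bigthm}\label{thm:ess}
If $\beta<\beta_c$, there are $C_1,C_2>0$ and sets $B\subseteq\Sigma_n$ such that
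$\mu_n(B^c)\le C_1e^{-C_2n}$ and $\tmix\epsilon^{B}=t_n+O_\epsilon(n)$ for every
$\epsilon\in(0,1)$.
\end{bigthm}

\subsection{Related work}
For $q=2$, cutoff and the critical window were established in~\cite{LLP,DLP}.
The Potts dynamics is not monotone, and the proof of Theorem~\ref{thm:sub}
in~\cite{CDLLPS} is considerably longer. After two stages of independent
evolution, a semi-independent coupling brings the color proportions together one
coordinate at a time. A synchronized coupling then makes them equal, and a
further coupling matches the proportions inside each of $q$ baskets of vertices.
We know of no other proof of the theorem. Aggregate path coupling~\cite{KO} gives
the order $n\log n$, without cutoff. Blanca and Rafid~\cite{BR} prove cutoff for
the systematic scan dynamics, also by a coupling in several phases. See~\cite{KL}
for sharp asymptotics above $\beta_s$, and~\cite{YS} for the lattice at high
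temperature.

Gradient estimates for Markov semigroups are the subject of Bakry--\'Emery
theory~\cite{BGL}. Pedrotti and Salez~\cite{PS1,PS2} derive cutoff from curvature
bounds or local Poincar\'e inequalities, without locating it, and Chen, Chen and
Zhang~\cite{CCZ} prove gradient estimates under a Dobrushin-type condition.
Closest to our argument is the proof of cutoff for the Sherrington--Kirkpatrick
model in~\cite{OAI}. It bounds total variation by pushing the Euclidean length of
the gradient below $n^{-1/2}$, using the two-color form of Lemma~\ref{lem:diam},
gradient propagation and a martingale energy estimate. We use the same strategy.
The propagation step in~\cite{OAI} is long and specific to that model, and no
window is obtained. Here it consists of Lemma~\ref{lem:step} and
Proposition~\ref{prop:decay}, which lose only a constant factor and therefore
give the window.

Several other ingredients have precedents. Lemma~\ref{lem:var} is the usual
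semigroup interpolation~\cite{BGL}, and the splitting of an oscillation in
Lemma~\ref{lem:step} is the one familiar from Dobrushin's method~\cite{Dob}.
Weighted gradient bounds appear, for example, in~\cite{CJ}, and gaps between
color proportions are studied in~\cite{BGZ}. From~\cite{CDLLPS} we keep the drift
bound~\eqref{eq:jensen}, the distinguishing event in the lower bound, and the
plan of the passage time estimate, including the function $\Psi$ of
Section~\ref{sec:crit}. All of these are proved below. The only result we quote
is the equilibrium fact in Subsection~\ref{sub:ld}, which
Theorems~\ref{thm:sub} and~\ref{thm:crit} do not use.

\subsection{Proof ideas}
Let $\Gamma f$ be the sum of the squared single-site oscillations of $f$, and let
$\kappa=1-2\beta/q$. The upper bound in Theorem~\ref{thm:sub} is the chain of
inequalities
\[
\max P^tf-\min P^tf\ \le\ 2\sqrt{n\max\Gamma P^tf}
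\ \le\ Ce^{-\kappa t/n}\sqrt{n\max\Gamma P^nf}\ \le\ C'\sqrt n\,e^{-\kappa t/n},
\]
valid for $0\le f\le1$ and $n\le t\le n^{3/2}$. Since $f$ is any function of the
configuration, we never have to pass from proportions back to configurations.

The middle inequality is the main one. Where the colors are balanced, a step
contracts $\Gamma f$ at rate $2\kappa/n$. Elsewhere there may be no contraction,
but the loss in the rate is at most proportional to the distance $L$ from
balance. For $\beta<\beta_s$ this distance has a negative drift, also
proportional to $L$. If we measure $\Gamma f$ against the bounded weight
$e^{AL}$, with a suitable constant $A$, the two effects cancel. In particular no
burn-in period is required.

\subsection{Organization}
Sections~\ref{sec:prelim} and~\ref{sec:drift} contain four elementary lemmas, and
Section~\ref{sec:sub} completes the proof of Theorem~\ref{thm:sub}.
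Theorems~\ref{thm:super}, \ref{thm:crit} and~\ref{thm:ess} are proved in
Sections~\ref{sec:super}, \ref{sec:crit} and~\ref{sec:ess}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\cS\subset\R^q$ be the simplex of probability vectors, with vertices
$\sfe_1,\dots,\sfe_q$ and center $\vq$. Let $S(\sigma)\in\cS$ be the vector of
color proportions, with coordinates $S^k$, and write $\hS=S-\vq$ and
$S_t=S(\sigma_t)$. We use $|\cdot|$ for the Euclidean norm on $\R^q$ and
$\|\cdot\|$ for the maximum norm on functions on $\Sigma_n$. The configuration
$\sigma^{v,k}$ is $\sigma$ with the color of $v$ set to $k$. These
configurations, which include $\sigma$, are the \emph{neighbors} of $\sigma$.
Define
\[
\partial_vf(\sigma)=\max_kf(\sigma^{v,k})-\min_kf(\sigma^{v,k}),\qquad
\Gamma f=\sum_{v\in V}(\partial_vf)^2,\qquad
f^*(\sigma)=\max_{v,k}f(\sigma^{v,k}).
\]

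An \emph{update rule} is a $C^2$ map $g:[0,1]^q\to\cS$ with positive coordinates.
It defines the kernel
\[
P=\frac1n\sum_{u\in V}P_u,\qquad
P_uf(\sigma)=\sum_{j=1}^q
g^j\big(S(\sigma)-\tfrac1n\sfe_{\sigma(u)}\big)f(\sigma^{u,j}).
\]
Neither $P_uf$ nor $\partial_uf$ depends on the color of $u$. The Glauber
dynamics corresponds to
\[
g_\beta^j(s)=e^{2\beta s^j}\Big/\sum_{k=1}^qe^{2\beta s^k}.
\]
We call $g$ \emph{admissible} if for some $\kappa,\eta\in(0,1]$:
\begin{itemize}
\item[(A1)] $g(\vq)=\vq$, and the derivative of $g$ at $\vq$ maps $z$ to
$(1-\kappa)z$ whenever $\sum_kz^k=0$;
\item[(A2)] $g^k(s)-s^k\le-\eta(s^k-1/q)$ whenever $s\in\cS$ and $s^k\ge1/q$.
\end{itemize}
For such a rule we put $t_n=(2\kappa)^{-1}n\log n$. A reader interested only in
Theorem~\ref{thm:sub} may take $g=g_\beta$ throughout.

We always assume $n$ large. The letters $c,C$ denote positive constants,
independent of $n$, that may change from line to line. Through
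Section~\ref{sec:sub} they depend only on $q$, an upper bound on the $C^2$ norm of
$g$, and lower bounds on $\kappa$, $\eta$ and the coordinates of $g$.

\subsection{Oscillation and variance}

\begin{lem}\label{lem:diam}
Every $f:\Sigma_n\to\R$ satisfies $\max f-\min f\le2\sqrt{n\|\Gamma f\|}$.
\end{lem}

\begin{proof}
If $\sigma$ and $\sigma'$ differ at $m$ vertices, one of these vertices has
$\partial_vf(\sigma)\le\sqrt{\|\Gamma f\|/m}$. Give it the color $\sigma'(v)$ and
repeat. The claim follows from $\sum_{m\le n}m^{-1/2}\le2\sqrt n$.
\end{proof}

\begin{lem}\label{lem:var}
For any update rule, any $f$ and any $\sigma$, with $f_i=P^if$,
\[
\frac cn\sum_{i=0}^tP^{t-i}\Gamma f_i(\sigma)\ \le\ \Var_\sigma f(\sigma_{t+1})
\ \le\ \frac1n\sum_{i=0}^tP^{t-i}\Gamma f_i(\sigma).
\]
\end{lem}

\begin{proof}
Take first $t=0$. Given that $u$ is updated, $f(\sigma_1)$ is within
$\partial_uf(\sigma)$ of $f(\sigma)$. Its conditional variance is at least
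$c(\partial_uf(\sigma))^2$, since each color has probability bounded below. Hence
$\frac cn\Gamma f\le P(f^2)-(Pf)^2\le\frac1n\Gamma f$. Now apply this to each
$f_i$ in the telescoping sum
\[
P^{t+1}(f^2)-f_{t+1}^2=\sum_{i=0}^tP^{t-i}\big(P(f_i^2)-(Pf_i)^2\big).\qedhere
\]
\end{proof}

\subsection{Large deviations}\label{sub:ld}
The following is known~\cite{EW,CET}. If $\beta<\beta_c$, then for each $\rho>0$
there are $c,C>0$ with $\mu_n(|\hS|\ge\rho)\le Ce^{-cn}$. If $\beta>\beta_c$,
then $\mu_n(|\hS|\le\rho)\to0$ for some $\rho>0$.

\section{Drift Analysis for the Proportions Chain}\label{sec:drift}

\subsection{One coordinate}
A step removes a color with law $S$ and adds one with law $g(S)+O(1/n)$, so
\begin{equation}\label{eq:drift}
PS-S=\tfrac1n\big(g(S)-S\big)+O(n^{-2}).
\end{equation}
For the Glauber dynamics, Jensen's inequality applied to
$\sum_{j\ne k}e^{2\beta s^j}$ gives
\begin{equation}\label{eq:jensen}
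g_\beta^k(s)-s^k\le D_\beta(s^k),\qquad s\in\cS .
\end{equation}

\begin{lem}\label{lem:adm}
If $\beta<\beta_s$, then $g_\beta$ is admissible with $\kappa=1-2\beta/q$. If
$\beta>\beta_s$, then $D_\beta(x)>0$ for some $x\in(1/q,1)$.
\end{lem}

\begin{proof}
We have $D_\beta(1/q)=0$, $D_\beta'(1/q)=2\beta/q-1$ and $D_\beta(1)<0$. Also,
$D_\beta(x)$ is strictly increasing in $\beta$ for $x>1/q$, which gives the
second claim. The set in~\eqref{eq:betas} consists of those $\beta$ for which
$D_\beta<0$ on $(1/q,1]$, so it is an interval starting at $0$ and contained in
$[0,q/2]$. Thus for $\beta<\beta_s$ we have $\kappa>0$, and $D_\beta(x)/(x-1/q)$
extends to a continuous negative function on $[1/q,1]$. With~\eqref{eq:jensen}
this gives (A2). Finally, (A1) follows from
$\partial g_\beta^k/\partial s^j=2\beta g_\beta^k(1_{j=k}-g_\beta^j)$.
\end{proof}

\subsection{The distance to equiproportionality}
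We measure this distance by
\[
L=\Big(\frac1n+\sum_{k=1}^q(S^k-1/q)_+^2\Big)^{1/2}.
\]
Note that $n^{-1/2}\le L\le2$, and that the values of $L$ at neighbors differ by
at most $2/n$. Moreover $|\hS|\le2\sum_k(S^k-1/q)_+\le CL$.

\begin{lem}\label{lem:weight}
Let $g$ be admissible. For every $A>0$ there is a constant $C_A$ such that
\begin{equation}\label{eq:weight}
Pe^{AL}\le e^{AL}\big(1-A\eta L/n+C_An^{-3/2}\big).
\end{equation}
In addition, for all $\sigma$, all $r>0$ and all $t\ge n^2$,
\begin{equation}\label{eq:tight}
\P_\sigma\big(|\hS_t|>r/\sqrt n\big)\le C/r^2 .
\end{equation}
\end{lem}

\begin{proof}
Since $(x+h)_+^2\le x_+^2+2x_+h+h^2$, \eqref{eq:drift} and (A2) imply
\[
P(L^2)\le(1-2\eta/n)L^2+Cn^{-2}.
\]
Iterating gives $P^t(L^2)\le C/n$ for $t\ge n^2$, and hence~\eqref{eq:tight}. It
also follows that
\[
PL-L\le\frac{P(L^2)-L^2}{2L}\le-\frac{\eta L}n+Cn^{-3/2}.
\]
The increments of $L$ are at most $2/n$, so expanding the exponential
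gives~\eqref{eq:weight}.
\end{proof}

\section{Mixing in the Subcritical Regime}\label{sec:sub}

In this section $g$ is any admissible rule. By Lemma~\ref{lem:adm}, this covers
the Glauber dynamics with $\beta<\beta_s$.

\subsection{Decay of the gradient}

\begin{lem}\label{lem:step}
There is a constant $C_0>0$ such that, with $\theta=1-\kappa+C_0L$, every $f$
satisfies the pointwise inequality
\begin{equation}\label{eq:step}
\Gamma Pf\le\Big(1-\frac{1-\theta}n+\frac C{n^2}\Big)
\Big(P\Gamma f-\frac1n\Gamma f+\frac\theta n(\Gamma f)^*\Big).
\end{equation}
\end{lem}

\begin{proof}
Fix $\sigma$ and $v$, and choose $\sigma'=\sigma^{v,k}$ and
$\sigma''=\sigma^{v,l}$ with $\partial_vPf(\sigma)=Pf(\sigma')-Pf(\sigma'')$.
The update at $v$ contributes nothing to this difference. For $u\ne v$, let
$p_u,p_u',p_u''$ be the laws of the new color of $u$ in $\sigma,\sigma',\sigma''$.
They are values of $g$ at three points within $O(1/n)$ of each other and within
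$O(L(\sigma))$ of $\vq$, and the last two points differ by $(\sfe_k-\sfe_l)/n$.
By (A1),
\[
p_u'-p_u''=\tfrac{1-\kappa}n(\sfe_k-\sfe_l)+O\big(L(\sigma)/n\big).
\]
Thus, for a suitable $C_0$ and with $\theta=\theta(\sigma)$,
\begin{equation}\label{eq:infl}
\TV{p_u'-p_u''}\le\frac\theta n,\qquad
\sum_j\frac{p_u'(j)^2}{p_u(j)}
=1+\sum_j\frac{(p_u'(j)-p_u(j))^2}{p_u(j)}\le1+\frac C{n^2}.
\end{equation}
Write
\[
P_uf(\sigma')-P_uf(\sigma'')
=\sum_jp_u'(j)\big[f((\sigma')^{u,j})-f((\sigma'')^{u,j})\big]
+\sum_j\big(p_u'(j)-p_u''(j)\big)f((\sigma'')^{u,j}).
\]
The square bracket is at most $\partial_vf(\sigma^{u,j})$, and the last sum is at
most $\TV{p_u'-p_u''}\,\partial_uf(\sigma'')$. Averaging over $u$,
\[
\partial_vPf(\sigma)\le\frac1n\sum_{u\ne v}\sum_jp_u'(j)\,\partial_vf(\sigma^{u,j})
+\frac\theta{n^2}\sum_u\partial_uf(\sigma'').
\]
Apply Cauchy--Schwarz to all the terms on the right at once:
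\[
\big(\partial_vPf(\sigma)\big)^2\le
\Big(\frac1n\sum_{u\ne v}\sum_j\frac{p_u'(j)^2}{p_u(j)}+\frac\theta n\Big)
\Big(\frac1n\sum_{u\ne v}P_u\big[(\partial_vf)^2\big](\sigma)
+\frac\theta{n^2}\Gamma f(\sigma'')\Big).
\]
By~\eqref{eq:infl}, the first factor is at most the first factor
of~\eqref{eq:step}. Since $P_v$ fixes $(\partial_vf)^2$, the second is at most
the value at $\sigma$ of
$P[(\partial_vf)^2]-\frac1n(\partial_vf)^2+\frac\theta{n^2}(\Gamma f)^*$.
Summing over $v$ completes the proof.
\end{proof}

\begin{prop}\label{prop:decay}
For all $f$ and all $t\ge0$,
\[
\|\Gamma P^tf\|\le C\exp\big(-2\kappa t/n+Ctn^{-3/2}\big)\|\Gamma f\|.
\]
\end{prop}

\begin{proof}
Let $W=e^{AL}$ with $A=2C_0/\eta$, so that $2(1-\theta)+A\eta L=2\kappa$. Then
$1\le W\le C$ and $W^*\le(1+C/n)W$. The matrix $P-\frac1nI$ has nonnegative
entries, because $P(\sigma,\sigma)\ge c$. Hence, if $\Gamma f\le W$,
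then~\eqref{eq:step} and~\eqref{eq:weight} give
\begin{align*}
\Gamma Pf&\le\Big(1-\frac{1-\theta}n+\frac C{n^2}\Big)
\Big(1-\frac{1-\theta+A\eta L}n+\frac C{n^{3/2}}\Big)W\\
&\le\exp\big(-2\kappa/n+Cn^{-3/2}\big)W .
\end{align*}
The claim follows by rescaling $f$ and iterating.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:sub}}

\begin{lem}\label{lem:lower}
There are constants $\rho_0,C>0$ with the following property. Given
$\rho\in(0,\rho_0)$ and $r>0$, there is $\gamma>0$ such that for large $n$,
\[
\P_\sigma\big(|\hS_t|\le r/\sqrt n\big)\le C/r^2
\qquad\text{if }\rho\le|\hS(\sigma)|\le\rho_0\text{ and }t\le t_n-\gamma n .
\]
\end{lem}

\begin{proof}
Let $m_t=\E_\sigma\hS_t$. Since $\Gamma S^k=1/n$, Lemma~\ref{lem:var} and
Proposition~\ref{prop:decay} give
\begin{equation}\label{eq:varS}
\E_\sigma|\hS_t-m_t|^2\le C/n\qquad\text{for all }t.
\end{equation}
By (A1), $g(S)-S=-\kappa\hS+O(|\hS|^2)$. With $\lambda=1-\kappa/n$,
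\eqref{eq:drift} and~\eqref{eq:varS} therefore yield
$|m_{t+1}-\lambda m_t|\le\frac Cn(|m_t|^2+\frac1n)$. Put $y_t=\lambda^{-t}m_t$.
If $t\le t_n$ and $|y_i|\le2|y_0|$ for all $i<t$, then
\[
|y_t-y_0|\le\frac Cn\sum_{i<t}\Big(\lambda^i|y_0|^2+\frac{\lambda^{-i}}n\Big)
\le C\big(|y_0|^2+n^{-1/2}\big)\le\frac{|y_0|}2,
\]
provided $\rho_0$ is small and $n$ is large. By induction this holds for all
$t\le t_n$. So for $t\le t_n-\gamma n$ we have
$|m_t|\ge\rho\lambda^t/2\ge c\rho e^{\kappa\gamma}/\sqrt n$, which exceeds
$2r/\sqrt n$ if $\gamma$ is large. Chebyshev's inequality and~\eqref{eq:varS}
finish the proof.
\end{proof}

For the Glauber dynamics, averaging~\eqref{eq:tight} over $\sigma\sim\mu_n$ shows
that $\mu_n(|\hS|\le r/\sqrt n)\ge1-C/r^2$. Lemma~\ref{lem:lower} with
$\rho=\rho_0/2$ then gives $d_t\ge1-2C/r^2$ for $t\le t_n-\gamma n$. Taking $r$
large, we get $\tmix\epsilon\ge t_n-O_\epsilon(n)$. \qed

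\subsection{Proof of the upper bound in Theorem~\ref{thm:sub}}
A function with values in $[0,1]$ may have $\|\Gamma f\|=n$, but $n$ steps of the
chain reduce this to a constant.

\begin{lem}\label{lem:smooth}
If $0\le f\le1$, then $\|\Gamma P^nf\|\le C$.
\end{lem}

\begin{proof}
Let $f_t=P^tf$. As $\theta$ is bounded, \eqref{eq:step} implies
$\Gamma f_{t+1}\le P\Gamma f_t+\frac Cn\|\Gamma f_t\|$. Hence
\[
\Gamma f_t\le P^{t-i}\Gamma f_i+\frac Cn\sum_{j=i}^{t-1}\|\Gamma f_j\|,
\qquad0\le i\le t .
\]
Sum over $i$. By Lemma~\ref{lem:var}, the first terms on the right add up to at
most $Cn$. The numbers $b_t=(t+1)\|\Gamma f_t\|$ therefore satisfy
$b_t\le Cn+\frac Cn\sum_{j<t}b_j$, and by induction $b_t\le Cn(1+C/n)^t$. Take
$t=n$.
\end{proof}

Let $0\le f\le1$ and $n\le t\le n^{3/2}$. Proposition~\ref{prop:decay}, applied
to $P^nf$, and Lemma~\ref{lem:smooth} give
$\|\Gamma P^tf\|\le Ce^{-2\kappa t/n}$. By Lemma~\ref{lem:diam},
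\begin{equation}\label{eq:upper}
\max_{\sigma,\sigma'}\TV{P^t(\sigma,\cdot)-P^t(\sigma',\cdot)}
\le C\sqrt n\,e^{-\kappa t/n}=Ce^{-\kappa(t-t_n)/n}.
\end{equation}
For the Glauber dynamics the left side is at least $d_t$, so
$\tmix\epsilon\le t_n+O_\epsilon(n)$. This completes the proof of
Theorem~\ref{thm:sub}. \qed

\section{Mixing in the Supercritical Regime}\label{sec:super}

From now on $P$ is the Glauber kernel, and $\ones$ is the configuration in which
every vertex has color $1$.

\subsection{Moving against the drift}

\begin{lem}\label{lem:trap}
Let $X^1,\dots,X^m$, with $m\le q$, be functions on $\Sigma_n$ that change by at
most $2/n$ in a step, and let $X=\max_iX^i$. Let $x<x'$ and $\delta\in(0,1)$, and
suppose that $PX^i-X^i\le-\delta/n$ on $\{X^i\ge x,\ X\le x'\}$ for each $i$. If
$X(\sigma)\le x$, then
\[
\P_\sigma\Big(\max_{j\le t}X(\sigma_j)>x'\Big)\le2q(t+1)e^{-\delta(x'-x)n/4}.
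\]
\end{lem}

\begin{proof}
Let $F=\sum_ie^{\delta n(X^i-x)/4}$ and take a step from a state with $X\le x'$.
A term with $X^i\ge x$ does not increase in expectation, because
$e^y\le1+y+y^2$ for $|y|\le1$. A term with $X^i<x$ is at most $2$ after the step.
So $PF\le F+2q$ on $\{X\le x'\}$, while $F(\sigma)\le q$. Stop the chain when $X$
first exceeds $x'$ and apply Markov's inequality.
\end{proof}

Fix $\beta_0<q/2$. Since $D_{\beta_0}'(1/q)<0$, there are $\rho_1,\eta\in(0,1)$
with
\begin{equation}\label{eq:local}
D_\beta(x)\le-\eta(x-1/q)\qquad
\text{for }\beta\le\beta_0\text{ and }1/q\le x\le1/q+2\rho_1 .
\end{equation}
By~\eqref{eq:drift} and~\eqref{eq:jensen}, the lemma applies to a single
coordinate of $S$ and gives the following.

\begin{cor}\label{cor:stay}
For $0<\rho\le\rho_1$ there is $c>0$ such that, if $\beta\le\beta_0$ and
$S^k(\sigma)\le1/q+\rho$, then
$\P_\sigma(\max_{j\le t}S_j^k>1/q+2\rho)\le2q(t+1)e^{-cn}$.
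\end{cor}

\subsection{Proof of Theorem~\ref{thm:super}}
By Lemma~\ref{lem:adm} there is $x\in(1/q,1)$ with $D_\beta(x)>0$. At
$z=\frac{qx-1}{q-1}\in(0,1)$, the function
\[
H(z)=\frac{1-e^{-2\beta z}}{1+(q-1)e^{-2\beta z}}-z
\]
equals $\frac q{q-1}D_\beta(x)$. Choose $\delta\in(0,z)$ with
$H(z-\delta)\ge3\delta$. Let $Z^j=S^1-S^j$ for $j\ge2$, and let
$\cA=\{\min_jZ^j\ge z-\delta\}$. On $\cA\cap\{Z^j\le z\}$,
\[
n(PZ^j-Z^j)=\frac{1-e^{-2\beta Z^j}}{1+\sum_{i\ge2}e^{-2\beta Z^i}}-Z^j+O(1/n)
\ge H(z-\delta)-\delta-O(1/n)\ge\delta .
\]
Lemma~\ref{lem:trap}, applied to the functions $-Z^j$ and the initial state
$\ones$, gives
\[
d_t\ge1-\mu_n(\cA)-2q(t+1)e^{-cn}.
\]
On $\cA$ color $1$ is strictly the most frequent, so $\mu_n(\cA)\le1/q$ by
symmetry. This proves the first claim for large $n$. Small $n$ are covered by
decreasing $C_1$, since $d_0\ge1-1/q$.

For the second claim we use Subsection~\ref{sub:ld}. If $\beta<\beta_c$, then
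$\mu_n(\cA)\to0$. If $\beta_c<\beta<q/2$, replace $\cA$ by
$\{\max_kS^k\le1/q+2\rho\}$, whose measure tends to $0$ for small $\rho$, and
apply Corollary~\ref{cor:stay} to a state with $\max_kS^k\le1/q+\rho$. \qed

\section{Mixing Near Criticality}\label{sec:crit}

We first show that mixing takes time $t_n+O(n)$ once the colors are roughly
balanced, and then estimate how long it takes to get there.

\subsection{Mixing from a neighborhood of equiproportionality}
For $\rho>0$ let
\[
B=\{\sigma:\max_kS^k(\sigma)\le1/q+2\rho\}.
\]

\begin{prop}\label{prop:local}
Fix $\beta_0<q/2$ and then a sufficiently small $\rho>0$. Suppose that
$\beta=\beta(n)\le\beta_0$ and $\mu_n(B)\to1$. For each $\epsilon>0$ there are
$r,\gamma'>0$ such that for large $n$, with $\cE=\{|\hS|\le r/\sqrt n\}$:
\begin{enumerate}
\item $d_t^\sigma\le\epsilon$ if $\sigma\in B$ and $t\ge t_n+\gamma'n$;
\item $\mu_n(\cE)\ge1-\epsilon$, whereas $P^t(\sigma,\cE)\le\epsilon$ if
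$\sigma\in B$, $|\hS(\sigma)|\ge\rho/2$ and $t\le t_n-\gamma'n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\chi:[0,1]^q\to[0,1]$ be smooth, equal to $1$ where
$\max_ks^k\le1/q+\rho_1$ and to $0$ where $\max_ks^k\ge1/q+2\rho_1$.
By~\eqref{eq:jensen} and~\eqref{eq:local}, the rule
$\widetilde g=\vq+\chi\,(g_\beta-\vq)$ is admissible with $\kappa=1-2\beta/q$.
Section~\ref{sec:sub} therefore applies to its kernel $\widetilde P$, uniformly
in $\beta\le\beta_0$. Take $\rho\le\rho_1/4$ so small that $|\hS|\le\rho_0$ on
$B$.

The kernels $P$ and $\widetilde P$ agree at states with $\max_kS^k\le1/q+4\rho$.
By Corollary~\ref{cor:stay},
\[
\TV{P^t(\sigma,\cdot)-\widetilde P^t(\sigma,\cdot)}=o(1)
\qquad\text{uniformly in }\sigma\in B\text{ and }t\le n^2 .
\]
Now $d_t^\sigma$ is nonincreasing in $t$ and is at most
$\mu_n(B^c)+\max_{\sigma'\in B}\TV{P^t(\sigma,\cdot)-P^t(\sigma',\cdot)}$, so
(1) follows from~\eqref{eq:upper}. Since $\mu_n=\mu_nP^{n^2}$, the first half of
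(2) follows from~\eqref{eq:tight}. The second half follows from
Lemma~\ref{lem:lower}.
\end{proof}

\subsection{Drift analysis near the tangency point}\label{sub:passage}
The two statements of this subsection are proved in
Subsection~\ref{sub:deferred}.

\begin{lem}\label{lem:shape}
We have $0<\beta_s<q/2$. On $(1/q,1]$ the function $D_{\beta_s}$ is negative
except at a single point $s^*<1$, where
$D_{\beta_s}(s^*)=D_{\beta_s}'(s^*)=0$ and $D_{\beta_s}''(s^*)<0$.
\end{lem}

For the rest of the section let $\beta=\beta_s-\xi$ with $\xi\to0$. Fix
$\beta_0\in(\beta_s,q/2)$, and take $\rho$ as in Proposition~\ref{prop:local} and
so small that $1/q+2\rho<s^*$ and $2\beta_0e^{4\beta_0\rho}<q$. Define the
positive constants
\[
a=-\tfrac12D_{\beta_s}''(s^*),\qquad
b=\frac{\partial D_\beta(s^*)}{\partial\beta}\Big|_{\beta=\beta_s},\qquad
\alpha_2=\frac\pi{\sqrt{ab}} .
\]
Let $X_t=S_t^1$ and $\tau=\min\{t:X_t\le1/q+\rho\}$. When $\xi>0$, put
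$T_n=\alpha_2n/\sqrt\xi$ and $w_n=n+\sqrt{n/\xi^{5/2}}$. If
$n^{2/3}\xi\to\infty$, then
\begin{equation}\label{eq:scales}
\xi^{-2}=o(w_n),\qquad w_n=o(T_n),\qquad T_n=o(n^{4/3}).
\end{equation}

\begin{prop}\label{prop:passage}\leavevmode
\begin{enumerate}
\item If $n^{2/3}\xi\to\infty$, then for each $\epsilon>0$ there is $\gamma>0$
such that for large $n$,
\[
\max_\sigma\P_\sigma(\tau>T_n+\gamma w_n)\le\epsilon,\qquad
\P_\ones(\tau<T_n-\gamma w_n)\le\epsilon .
\]
\item If $|\xi|=O(n^{-2/3})$, there is $C$ such that
$\max_\sigma\E_\sigma\tau\le Cn^{4/3}$ and, for each fixed $\gamma>0$,
\[
\P_\ones(X_t>s^*)\ge e^{-C\gamma}-o(1)\qquad\text{for }t\le\gamma n^{4/3}.
\]
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem~\ref{thm:crit}}

\subsubsection*{Upper bounds}
Fix $\epsilon>0$. Let $T=\lceil T_n+\gamma w_n\rceil$ in case (1) and
$T=\lceil\gamma n^{4/3}\rceil$ in case (2), with $\gamma$ large. By
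Proposition~\ref{prop:passage} and symmetry, each coordinate of $S$ is at most
$1/q+\rho$ at some time up to $T$, except with probability $\epsilon$. By
Corollary~\ref{cor:stay} and the strong Markov property,
\[
\max_\sigma\P_\sigma(\sigma_T\notin B)\le q\epsilon+o(1).
\]
Since $\mu_n$ is stationary and $\epsilon$ is arbitrary, $\mu_n(B)\to1$.
Proposition~\ref{prop:local} now gives $d_t\le(q+1)\epsilon+o(1)$ for
$t\ge T+t_n+\gamma'n$. This proves both upper bounds.

\subsubsection*{Lower bound in case (1)}
Start from $\ones$ and let $t=\lfloor T_n-\gamma w_n+t_n-\gamma'n\rfloor$. If
$\tau>t$, then $\sigma_t\notin\cE$. On $\{\tau\le t\}$ we have
$|\hS_\tau|\ge\rho/2$, and outside an event of probability $\epsilon+o(1)$ also
\[
t-\tau\le t_n-\gamma'n\qquad\text{and}\qquad\sigma_\tau\in B .
\]
Here we used Proposition~\ref{prop:passage}, and Corollary~\ref{cor:stay} for the
colors $2,\dots,q$. The strong Markov property and Proposition~\ref{prop:local}
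give $P^t(\ones,\cE)\le2\epsilon+o(1)$, so $d_t\ge1-3\epsilon-o(1)$. This proves
the lower bound, and cutoff follows from~\eqref{eq:scales}.

\subsubsection*{Lower bound and absence of cutoff in case (2)}
Since $\mu_n(S^1>s^*)\le\mu_n(B^c)\to0$, Proposition~\ref{prop:passage} gives
$d_t\ge e^{-C\gamma}-o(1)$ for $t\le\gamma n^{4/3}$. Hence
$\tmix\epsilon\ge c\log(1/\epsilon)\,n^{4/3}$ for each $\epsilon\in(0,1)$ and
large $n$, with $c$ independent of $\epsilon$. As $\tmix{1/4}=O(n^{4/3})$, taking
$\epsilon$ small rules out cutoff. \qed

\subsection{Proofs for Subsection~\ref{sub:passage}}\label{sub:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
With $\nu=2\beta q/(q-1)$ we have $G_\beta'=\nu G_\beta(1-G_\beta)$, so
$D_\beta'<0$ for small $\beta$, and $\beta_s>0$. Also
$D_\beta''=\nu^2G_\beta(1-G_\beta)(1-2G_\beta)$. Since $G_\beta$ increases from
$G_\beta(1/q)=1/q<1/2$, the function $D_\beta''$ is positive at $1/q$ and has at
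most one zero, after which it is negative. In particular $D_{q/2}$ is positive
just to the right of $1/q$, and continuity in $\beta$ gives $\beta_s<q/2$.

The function $D_{\beta_s}(x)/(x-1/q)$ is nonpositive on $[1/q,1]$ and negative at
both ends. It must vanish at some $s^*$, for otherwise it would stay negative
after a small increase of $\beta$. Any such $s^*$ is a maximum of $D_{\beta_s}$,
so $D_{\beta_s}'(s^*)=0$. Together with $D_{\beta_s}(1/q)=D_{\beta_s}(s^*)$, this
shows that $D_{\beta_s}$ is not strictly convex on $[1/q,s^*]$. Thus $s^*$ lies
in the interval where $D_{\beta_s}''<0$, which contains at most one critical
point.
\end{proof}

On $J=[1/q+\rho/2,1]$ write $z=x-s^*$. There $-D_{\beta_s}(x)\asymp z^2$, and
$\partial D_\beta(x)/\partial\beta\asymp1$ for $\beta$ near $\beta_s$, where
$\asymp$ means equality up to constant factors. Hence, for $x\in J$,
\begin{equation}\label{eq:quad}
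cz^2-C|\xi|\le-D_\beta(x)\le C(z^2+|\xi|),\qquad\text{and}\qquad
-D_\beta(x)\asymp z^2+\xi\ \text{ if }\xi>0 .
\end{equation}
Let $\Delta_t=G_\beta(X_t)-g_\beta^1(S_t)$, which is nonnegative
by~\eqref{eq:jensen}. By~\eqref{eq:drift}, with $(\cF_t)$ the natural filtration,
\begin{equation}\label{eq:Xdrift}
n\,\E[X_{t+1}-X_t\mid\cF_t]=D_\beta(X_t)-\Delta_t+O(1/n).
\end{equation}

\begin{lem}\label{lem:defect}
For $t\le n^2$ we have $\E_\ones\Delta_t\le C/n$.
\end{lem}

\begin{proof}
Let $R=\sum_{2\le i<j\le q}(S^i-S^j)^2$. Expanding $\sum_{j\ge2}e^{2\beta S^j}$
about the average of $S^2,\dots,S^q$ shows that $\Delta_t\le CR(\sigma_t)$. On
the set $\{\max_{j\ge2}S^j\le1/q+2\rho\}$, the bound
$\sum_ke^{2\beta S^k}\ge qe^{2\beta/q}$ gives
\[
|g_\beta^i(S)-g_\beta^j(S)|\le\frac{2\beta}qe^{4\beta\rho}|S^i-S^j|
\le(1-c)|S^i-S^j|,\qquad i,j\ge2 .
\]
By~\eqref{eq:drift}, $PR\le(1-c/n)R+Cn^{-2}$ on this set. By
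Corollary~\ref{cor:stay}, the chain started from $\ones$ leaves the set by time
$n^2$ with exponentially small probability. Hence
$\E_\ones R(\sigma_{t+1})\le(1-c/n)\E_\ones R(\sigma_t)+Cn^{-2}$ for $t\le n^2$.
Since $R(\ones)=0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:passage}, part (1)]
For $x\in J$ let
\[
\Psi(x)=\int_{1/q+\rho}^x\frac{dy}{-D_\beta(y)} .
\]
Put $h=b\xi+az^2$. Taylor expansion in $(\xi,z)$ gives $-D_\beta=h+u+O(h^2)$,
where $u$ is a linear combination of $\xi z$ and $z^3$. Thus $u$ is odd in $z$
and $u=O(h^{3/2})$. Since $-D_\beta\asymp h$ by~\eqref{eq:quad},
\[
\Psi'=1/h-u/h^2+O(1).
\]
The middle term integrates to zero over any interval centered at $s^*$ and is
bounded away from $s^*$. The first integrates to $\pi/\sqrt{ab\xi}+O(1)$. Using
also $|D_\beta'|\le C\sqrt h$, we obtain
\[
n\Psi(1)=T_n+O(n),\qquad0<\Psi'\le C\xi^{-1},\qquad|\Psi''|\le C\xi^{-3/2}.
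\]

We may assume $\tau>0$. For $t<\tau$, the increment of $n\Psi(X_t)$ is
$O(\xi^{-1})$, and by~\eqref{eq:Xdrift} its conditional mean is
$-1-\Psi'(X_t)\Delta_t+O(\xi^{-3/2}/n)$. Let $N=\lceil2T_n\rceil$ and
$\tau'=\tau\wedge N$. Summing over $t<\tau'$ gives
\begin{equation}\label{eq:doob}
\tau'=n\Psi(X_0)-n\Psi(X_{\tau'})+M-\sum_{t<\tau'}\Psi'(X_t)\Delta_t+O(\xi^{-2}),
\end{equation}
where $M$ is a sum of martingale differences with
$\E M^2\le CN\xi^{-2}\le Cw_n^2$.

Since $X_{\tau'}\ge1/q+\rho-1/n$, we have $n\Psi(X_{\tau'})\ge-C$. So from any
initial state $\tau'\le T_n+M+Cw_n$. By~\eqref{eq:scales},
$T_n+\gamma w_n<N$ for large $n$, and Chebyshev's inequality gives the first
bound.

From $\ones$ we have $X_0=1$, and by Lemma~\ref{lem:defect} the sum
in~\eqref{eq:doob} has mean at most $CN/(n\xi)=O(w_n)$. On $\{\tau\le N\}$ we
have $\Psi(X_{\tau'})\le0$. The second bound now follows from Markov's inequality
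for the sum and Chebyshev's inequality for $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:passage}, part (2)]
The process $Y_t=n^{1/3}(X_t-s^*)$ has steps $0,\pm n^{-2/3}$, and
$v_t=\P(Y_{t+1}\ne Y_t\mid\cF_t)$ lies in $[c,1]$. If $\phi$ has three bounded
derivatives, then by~\eqref{eq:Xdrift},
\begin{multline}\label{eq:gen}
n^{4/3}\,\E[\phi(Y_{t+1})-\phi(Y_t)\mid\cF_t]\\
=n^{2/3}\big(D_\beta(X_t)-\Delta_t\big)\phi'(Y_t)+\tfrac12v_t\phi''(Y_t)
+O(n^{-1/3}).
\end{multline}

First take $\phi(y)=-e^{-K\arctan y}$ with $K>0$. Then
\[
(1+y^2)\phi'(y)\ge Ke^{-K\pi/2},\qquad
\phi''(y)=-\frac{K+2y}{1+y^2}\,\phi'(y).
\]
For $t<\tau$, \eqref{eq:quad} bounds the right side of~\eqref{eq:gen} from above
by
\[
\phi'(Y_t)\Big(C-c(1+Y_t^2)-\frac{cK}{1+Y_t^2}\Big)+o(1),
\]
with $c,C$ independent of $K$. Fix $K$ with $c\sqrt{2K}\ge C$. By the
arithmetic--geometric mean inequality the bracket is then at most
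$-\frac c2(1+Y_t^2)$, so the whole expression is below a negative constant. As
$\phi$ is bounded, optional stopping gives $\E_\sigma\tau\le Cn^{4/3}$.

Next take a nondecreasing $C^3$ function $\phi$ equal to $0$ on $(-\infty,0]$, to
$y^4$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Its derivatives vanish outside
$[0,1]$, and $n^{2/3}|D_\beta(X_t)|\le C$ when $Y_t\in[0,1]$. Moreover
\[
-C\phi'+\tfrac12v\phi''\ge-C'\phi\qquad\text{for all }v\in[c,1],
\]
because the left side is nonnegative up to some $y_0>0$, and beyond $y_0$ it is
bounded while $\phi\ge\phi(y_0)>0$. By~\eqref{eq:gen} and Lemma~\ref{lem:defect},
\[
\E_\ones\phi(Y_{t+1})\ge(1-Cn^{-4/3})\,\E_\ones\phi(Y_t)-Cn^{-5/3},
\qquad t\le n^2 .
\]
Since $\phi(Y_0)=1$ and $\phi(Y_t)\le1_{X_t>s^*}$, iterating completes the proof.
\end{proof}

\section{Essential Mixing}\label{sec:ess}

\begin{proof}[Proof of Theorem~\ref{thm:ess}]
The inequality $2\log x<x-1/x$ for $x>1$, taken at $x=q-1$, shows that
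$\beta_c<q/2$. Let $B$ be as in Proposition~\ref{prop:local} with
$\beta_0=\beta$. By Subsection~\ref{sub:ld}, $\mu_n(B^c)\le C_1e^{-C_2n}$, so the
proposition applies. It shows that $\max_{\sigma\in B}d_t^\sigma$ is at most
$\epsilon$ for $t\ge t_n+\gamma'n$, and at least $1-2\epsilon$ for
$t\le t_n-\gamma'n$.
\end{proof}

\end{document}
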